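\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spc}{sp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\numberwithin{equation}{section}

\title[Bound states of bent magnetic steps]{Bound states induced by gently bent magnetic steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A magnetic field that jumps from the value $1$ to a negative value $a$ across a curve acts as a quantum waveguide. Bound states are known to appear at an almost flat corner, through an effect that is linear in the curvature. This effect vanishes for the antisymmetric step $a=-1$, and it cancels for every local deformation of a line. We settle these critical cases for curves of small slope. Every non-straight Lipschitz graph of small slope with asymptotic directions carries a bound state, at every field strength, provided that $a=-1$ or that its total turning towards the stronger field is non-negative. For $-1<a<0$, concave graphs of small slope carry none. We also count the bound states of almost flat corners and find the binding energy for $a=-1$, which is of fourth order in the deflection. The proofs rest on a new inequality for the Weyl functions of two harmonic oscillators.
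\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

A charged particle can travel along a curve across which a magnetic field changes sign. The corresponding snake states have been studied in connection with edge currents \cite{DHS,HPRS} and with type-II superconductors \cite{AKP}. For waveguides without a magnetic field, it is classical that bending creates eigenvalues below the essential spectrum \cite{GJ,DE,EI}. It is natural to ask whether magnetic steps share this property.

Let the field take the values $1$ and $a\in[-1,0)$. In the semiclassical limit, the curvature of a smooth step acts as a potential, which is linear in the curvature when $-1<a<0$ \cite{AK,AHK}. Using this linear term, Miranda \cite{Mi} obtained a bound state for an almost flat corner that bends towards the stronger field. His construction adapts the one of Bonnaillie-No\"el, Fournais, Kachmar and Raymond \cite{BFKR}, who treated Neumann half-planes whose boundary has small \emph{positive} total curvature. The Neumann problem has since been solved for all convex sectors by Kachmar and Sundqvist \cite{KS}, who list magnetic steps among the related open problems.

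The linear term gives no information in two basic situations. It is identically zero for $a=-1$. For any $a$, its integral is zero if the curve is a local deformation of a line. For $a=-1$, Fournais, Helffer, Kachmar and Raymond \cite{FHKR} found an attractive term, quadratic in the curvature, for smooth closed curves in the semiclassical limit. Their analysis excludes corners, and it does not apply to curves that vary on the scale of the magnetic length. We address the following questions:
\begin{itemize}
\item \emph{Question 1.} Does a bent step have a bound state when the linear effect of the curvature is absent?
\item \emph{Question 2.} Which almost flat corners have bound states, how many, and at what energy?
\end{itemize}
The answer to the first question is not automatic. For a Dirichlet strip with a weak deformation of zero mean, it depends on the profile of the deformation \cite{BEGK}.

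\subsection{The operator and our assumptions}
Let $a\in[-1,0)$ and
\[
\sigma(t)=t\quad(t\geq0),\qquad \sigma(t)=at\quad(t<0).
\]
For a Lipschitz function $h:\R\to\R$, we set $\Ab(x,y)=(-\sigma(y-h(x)),0)$. Then $\curl\Ab$ equals $1$ above the graph of $h$ and $a$ below it. For $\bb>0$, let $\mathcal P=(-i\nabla+\bb\Ab)^2$ be the self-adjoint operator in $L^2(\R^2)$ given by the closure of the form
\begin{equation}\label{eq:Q}
\int_{\R^2}\Big(\big|\big(D_x-\bb\,\sigma(y-h(x))\big)\psi\big|^2+|D_y\psi|^2\Big)\,dx\,dy,\qquad\psi\in C_c^\infty(\R^2),
\end{equation}
where $D=-i\partial$. If $h$ is affine, the spectrum is $[\beta_a\bb,+\infty)$, with a constant $\beta_a\in(0,|a|)$ recalled in Section~\ref{sec:models}. For $a=-1$, this is the de Gennes constant $\Theta_0\approx0.59$.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $\|h'\|_{L^\infty(\R)}\leq\eps$.
\item $h'(x)$ has essential limits $p_\pm$ as $x\to\pm\infty$.
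\end{enumerate}
\end{assumption}
No rate of convergence is required, the graph may have corners, and $h$ need not be bounded.

\subsection{Main results}
Theorems~\ref{thm:main} and~\ref{thm:none} answer Question~1 for graphs of small slope.

\begin{theorem}\label{thm:main}
For every $a\in[-1,0)$ there exists $\eps_0>0$ such that the following holds for all $\bb>0$, under Assumption~\ref{ass} with $\eps\leq\eps_0$. We have $\inf\spc_{\rm ess}\mathcal P=\beta_a\bb$. If $h$ is not affine, and if
\[
a=-1\qquad\text{or}\qquad p_+\geq p_-,
\]
then $\mathcal P$ has an eigenvalue below $\beta_a\bb$.
\end{theorem}

In particular, every non-zero compactly supported $h$ of small slope produces a bound state, whatever its shape and whatever the value of $a\in[-1,0)$. The condition $p_+\geq p_-$ cannot be dropped:

\begin{theorem}\label{thm:none}
For every $a\in(-1,0)$ there exists $\eps_0>0$ such that, if $h$ is concave and $\|h'\|_\infty\leq\eps_0$, then $\inf\spc\mathcal P=\beta_a\bb$ for all $\bb>0$.
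\end{theorem}

The next theorem answers Question~2. Let $\xi_0=\sqrt{\Theta_0}$, let $\mu_{-1}$ be the band function of Section~\ref{sec:models}, and let $y_0\neq0$ be a solution of $-y_0''+z^2y_0=\Theta_0y_0$ that decays as $z\to+\infty$. We put $m(\xi)=-y_0'(-\xi)/y_0(-\xi)$ and
\begin{equation}\label{eq:I}
\mathcal I=\int_0^{\infty}\frac{2\xi_0k^2-m(\xi_0+k)-m(\xi_0-k)}{k^6}\,dk.
\end{equation}
We will see that the integrand is positive and integrable.

\begin{theorem}\label{thm:corner}
Let $a\in[-1,0)$ and $h(x)=\theta|x|$, with $\theta\neq0$ sufficiently small. Counting multiplicity, $\mathcal P$ has exactly one eigenvalue below $\beta_a\bb$ if $a=-1$ or $\theta>0$, and it has none otherwise. For $a=-1$, this eigenvalue equals
\[
\bb\Big(\Theta_0-\frac{\mu_{-1}''(\xi_0)\,\mathcal I^2}{2\pi^2\Theta_0}\,\theta^4+o(\theta^4)\Big)\qquad\text{as }\theta\to0.
\]
\end{theorem}

The existence of an eigenvalue for $-1<a<0$ and small $\theta>0$ is the result of \cite{Mi}. The remaining statements appear to be new. We stress that $\eps_0$ is not explicit, and that we do not treat curves of large slope. In particular, corners of arbitrary opening remain open.

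\subsection{Heuristic considerations and outline of the approach}
This paragraph is informal. Take $\bb=1$, and deform the line by a small sinusoid of wave number $k$. At second order, the energy changes through two terms of opposite signs, and their sum can be computed. It is a positive multiple of
\[
E(k)=X(k)+X(-k)-2\zeta k^2,
\]
where $\zeta$ is the momentum of the straight ground state, and $X$ is a harmonic mean built from the Weyl functions of the two sides. The competition is close: $E$ vanishes at $k=0$ to fourth order, and to sixth order when $a=-1$. Our central result is that $E(k)<0$ for every $k\neq0$ and every $a\in[-1,0)$ (Theorem~\ref{thm:key}). We derive it from the Riccati equations satisfied by the Weyl functions, without numerical input.

To obtain a result that is uniform in $h$, all errors must be controlled by this second order gain. We therefore straighten a regularized curve rather than the step itself. The regularization is chosen so that a single function $f$ measures both its curvature and its distance to the step. We then compare $\mathcal P-\beta_a$, from above and from below, with one-dimensional forms of the type $\int C|\chi'|^2+(Mf-C'f^2)|\chi|^2$, where $M\leq0$. Bound states follow from the usual trial function of waveguide theory, a slowly varying cut-off plus a corrector \cite{GJ,DE}.

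\subsection{Notation}
\begin{itemize}
\item We fix $a$ and write $c=|a|$ and $\beta=\beta_a$. The letter $C$ stands for positive constants that depend only on $a$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R)$ or $L^2(\R^2)$. The scalar product is antilinear in its first argument.
\item Replacing $h$ by $\sqrt\bb\,h(\cdot/\sqrt\bb)$ preserves all our hypotheses. By scaling, \emph{we assume from now on that $\bb=1$}.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:models} deals with the one-dimensional models. The inequality $E<0$ is proved in Section~\ref{sec:key}. In Section~\ref{sec:energy} we expand the energy of a bent step and bound it on both sides. Theorems~\ref{thm:main} and~\ref{thm:none} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:corner} in Section~\ref{sec:corner}.

\section{Some model operators}\label{sec:models}

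\subsection{The straight step}
Let $\mu_a(\xi)$ be the lowest eigenvalue of
\[
\mathfrak h[\xi]=-\partial_t^2+(\xi-\sigma(t))^2\qquad\text{in }L^2(\R).
\]
We use the following facts from \cite{HPRS,AK} (see also \cite[Section~1.3]{FHKR}). The eigenvalue $\mu_a(\xi)$ is simple and analytic in $\xi$. It tends to $+\infty$ as $\xi\to-\infty$, and to $c$ as $\xi\to+\infty$. It has a unique critical point $\zeta>0$, which is a non-degenerate minimum, and $\beta=\mu_a(\zeta)\in(0,c)$.

Let $u>0$ be the normalized ground state of $\mathfrak h[\zeta]$. It is of class $C^2$ and smooth on each closed half-line, and it decays faster than any power, together with its derivatives. We define
\begin{equation}\label{eq:defs}
W=\zeta-\sigma,\qquad\Xi(t)=\int_0^tW,\qquad\gamma=-\frac{u'(0)}{u(0)},\qquad\omega=(1+c)\,\zeta\,u(0)^2.
\end{equation}
If $a=-1$, then $u$ is even, $\gamma=0$, $\beta=\Theta_0$, $\zeta=\xi_0$ and $\mu_{-1}''(\zeta)=2\omega$ \cite[Section~3.2]{FH}.

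For $k\in\R$ we write
\[
T_k=\mathfrak h[\zeta+k]-\beta\geq0,\qquad\|\phi\|_k^2=\|\phi'\|^2+\|(W+k)\phi\|^2+\|\phi\|^2.
\]
Expressions such as $\langle\phi,T_k\phi\rangle$ are meant in the form sense.

\begin{lemma}\label{lem:coer}~
\begin{enumerate}
\item For each $k_0>0$ there is $C_{k_0}$ such that $\|\phi\|_k^2\leq C_{k_0}\langle\phi,T_k\phi\rangle$ for $|k|\geq k_0$. If $a=-1$ and $\phi$ is odd, then $\|\phi\|_k^2\leq C\langle\phi,T_k\phi\rangle$ for all $k$.
\item If $\phi=zu+\phi^\perp$ with $\phi^\perp\perp u$, then $k^2|z|^2+\|\phi^\perp\|_k^2\leq C\langle\phi,T_k\phi\rangle$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\phi\|_k^2=\langle\phi,T_k\phi\rangle+(1+\beta)\|\phi\|^2$, and $\mu_a(\zeta+k)-\beta$ is bounded away from zero for $|k|\geq k_0$. An odd function vanishes at $0$, so for $a=-1$ we have $T_k\geq1-\Theta_0$ on odd functions. This proves (1).

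From $kz=\langle u,(W+k)\phi\rangle-\langle Wu,\phi\rangle$ we get $|kz|\leq C\|\phi\|_k$, and hence $\|\phi^\perp\|_k\leq C\|\phi\|_k$. So (2) follows from (1) when $|k|\geq k_0$. For small $k$, let $u_k$ be the positive normalized ground state of $T_k$, and write $\phi=z_1u_k+\phi_1$ with $\phi_1\perp u_k$. The minimum is non-degenerate and the eigenvalue is simple, so $k^2|z_1|^2+\|\phi_1\|_k^2\leq C\langle\phi,T_k\phi\rangle$. Since $\|u_k-u\|_k=O(k)$, (2) follows.
\end{proof}

\subsection{Two half-line problems}
Let $b_1=1$ and $b_2=c$. For $j=1,2$ we define the Weyl functions
\begin{equation}\label{eq:m}
m_j(\xi)=\min_{\phi(0)=1}\int_0^\infty\Big(|\phi'|^2+\big((\xi-b_jt)^2-\beta\big)|\phi|^2\Big)\,dt.
\end{equation}
Let $y_j\neq0$ solve $-y_j''+b_j^2z^2y_j=\beta y_j$ and decay at $+\infty$. Since $\beta<b_j$ lies below the spectrum of the oscillator on the whole line, $y_j$ has no zero, and the minimum in \eqref{eq:m} is attained at $y_j(t-\xi/b_j)/y_j(-\xi/b_j)$. Thus $m_j(\xi)=-(y_j'/y_j)(-\xi/b_j)$, which gives the Riccati equation
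\begin{equation}\label{eq:ric}
b_jm_j'=\xi^2-\beta-m_j^2.
\end{equation}
By \eqref{eq:m}, $m_j(\xi)\to+\infty$ as $\xi\to-\infty$. The test function $e^{-(1+|\xi|)t}$ shows that $m_j(\xi)\leq C(1+|\xi|)$. For $a=-1$, both functions equal the function $m$ in \eqref{eq:I}.

\begin{lemma}\label{lem:weyl}~
\begin{enumerate}
\item $m_1(\zeta)=\gamma$, $m_2(\zeta)=-\gamma$ and $\zeta^2=\beta+\gamma^2$.
\item $m_j'<0$ on $(-\infty,\zeta)$ and $m_j'>0$ on $(\zeta,+\infty)$.
\item If $c<1$, then $m_1>m_2$ on $(-\infty,\zeta)$ and $\gamma>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $\xi=\zeta$ the minimizers are $u(\pm t)/u(0)$, which gives the values of $m_j(\zeta)$. Since $\mathfrak h[\xi]\geq\beta$, the function $m_1+m_2$ is non-negative. It vanishes at $\zeta$, hence so does its derivative $(1+1/c)(\zeta^2-\beta-\gamma^2)$. This proves (1), and \eqref{eq:ric} gives $m_j'(\zeta)=0$.

If $\phi$ is the minimizer in \eqref{eq:m}, then
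\begin{equation}\label{eq:FH}
m_j'(\xi)=2\int_0^\infty(\xi-b_jt)\,\phi^2\,dt,
\end{equation}
which is negative for $\xi\leq0$. At a critical point $\xi>0$ we have $b_jm_j''=2\xi>0$. So $\zeta$ is the only critical point, and (2) holds.

Let $c<1$. For $\xi\leq0$, a comparison of the potentials in \eqref{eq:m} gives $m_1>m_2$. At a first zero of $m_1-m_2$ in $(0,\zeta)$ we would have $(m_1-m_2)'=(1-1/c)m_1'>0$, which is impossible. It follows that $\gamma\geq0$. If $\gamma=0$, then $m_j(\zeta+k)\sim\zeta k^2/b_j$ as $k\to0$, which contradicts $m_1>m_2$.
\end{proof}

The inequality $\gamma>0$ and the moment identities below go back to \cite{AK}. We include proofs in order to fix the signs.

\begin{lemma}\label{lem:mom}
We have
\[
\int_{\R_\pm}Wu^2=0,\qquad\|u'\|=\|Wu\|,\qquad 2\int_\R W\,\Xi\,u^2=-\frac{\gamma\omega}{3c}.
\]
\end{lemma}
\begin{proof}
The first identity is \eqref{eq:FH} at $\xi=\zeta$. The virial identity reads $2\|u'\|^2=\int t(W^2)'u^2=2\int(W^2-\zeta W)u^2$, which gives the second. For the third, let
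\[
\Pi=2\sigma'^2u^2+4\sigma'Wuu'+2W^2\big(u'^2-(W^2-\beta)u^2\big).
\]
On each half-line $\Pi'=\sigma'(12W^3-8\beta W)u^2$. By Lemma~\ref{lem:weyl}(1), the one-sided limits of $\Pi$ at $0$ are $(2\sigma'^2-4\sigma'\zeta\gamma)u(0)^2$. Dividing by $12\sigma'^2$ and integrating, we obtain $\int_\R W^3u^2/\sigma'=\gamma\omega/(3c)$. It remains to use $2\Xi=(\zeta^2-W^2)/\sigma'$ and the first identity.
\end{proof}

\section{An inequality for the Weyl functions}\label{sec:key}

Let $\Delta_j(k)=m_j(\zeta+k)-m_j(\zeta)$ and $P(k)=2\zeta k+k^2$. By Lemma~\ref{lem:weyl} and \eqref{eq:ric}, $\Delta_j(k)>0$ for $k\neq0$, and
\begin{equation}\label{eq:Delta}
\Delta_1'=P-2\gamma\Delta_1-\Delta_1^2,\qquad c\Delta_2'=P+2\gamma\Delta_2-\Delta_2^2.
\end{equation}
For $k\neq0$ we define
\[
X=\frac{(1+c)\Delta_1\Delta_2}{\Delta_1+\Delta_2},\qquad\alpha=\frac{c\Delta_2-\Delta_1}{\Delta_1+\Delta_2},\qquad E(k)=X(k)+X(-k)-2\zeta k^2.
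\]
Note that
\begin{equation}\label{eq:Xa}
X=(1+\alpha)\Delta_1=(c-\alpha)\Delta_2.
\end{equation}

\begin{theorem}\label{thm:key}
For all $a\in[-1,0)$ and $k\neq0$ we have $E(k)<0$. Moreover $E(k)\sim-2\zeta k^2$ as $|k|\to\infty$. If $a=-1$, then $E(k)\sim-\frac29\zeta k^6$ as $k\to0$.
\end{theorem}

We first consider the side of the stronger field alone.

\begin{lemma}\label{lem:side}
For $k>0$,
\[
\Delta_1(-k)<\zeta k^2\qquad\text{and}\qquad\Delta_1(k)+\Delta_1(-k)<2\zeta k^2.
\]
\end{lemma}
\begin{proof}
Let $n_\pm(k)=m_1(\zeta\pm k)$ and $\rho=n_-^2-\gamma^2-k^2$. By \eqref{eq:ric},
\[
n_-'=2\zeta k+\rho,\qquad\rho'=2n_-\rho+2k(2\zeta n_--1).
\]
With $J(k)=\exp(-2\int_0^kn_-)$, this gives $(J\rho)'=2kJ\,(2\zeta n_--1)$. The function $J\rho$ vanishes at $0$. It also tends to $0$ at $+\infty$, because $n_-$ tends to $+\infty$ and grows at most linearly. Since $n_-$ is strictly increasing, $(J\rho)'$ changes sign exactly once, from negative to positive. Hence $\rho<0$ on $(0,\infty)$. So $n_-'<2\zeta k$, which proves the first inequality.

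Next, \eqref{eq:ric} yields
\begin{equation}\label{eq:npm}
\begin{aligned}
(n_+-n_-)'&=-2\rho-(n_++n_-)(n_+-n_-),\\
(n_++n_-)'&=4\zeta k-(n_++n_-)(n_+-n_-).
\end{aligned}
\end{equation}
The first equation and $\rho<0$ imply $n_+>n_-$ for $k>0$. As $n_\pm>\gamma\geq0$, the second equation gives $(n_++n_-)'<4\zeta k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The behaviour at infinity follows from $0<X\leq2\Delta_1\leq C(1+|k|)$.

If $a=-1$, then $X=\Delta_1$, and $E<0$ by Lemma~\ref{lem:side}. In this case $n_\pm\sim\zeta k^2$ and $\rho\sim-k^2$ as $k\to0$. So \eqref{eq:npm} gives $n_+-n_-\sim\frac23k^3$ and $E'\sim-\frac43\zeta k^5$, as claimed. From now on $c<1$, so that $\gamma>0$.

\smallskip
\emph{Step 1. Negative $k$.} By \eqref{eq:ric},
\begin{equation}\label{eq:D}
(c\Delta_2-\Delta_1)'(k)=(m_1-m_2)(\zeta+k)\,\big(\Delta_1+\Delta_2\big)(k).
\end{equation}
This is positive for $k<0$ by Lemma~\ref{lem:weyl}(3). Using \eqref{eq:Xa} and Lemma~\ref{lem:side}, we obtain
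\begin{equation}\label{eq:neg}
\alpha(k)<0\quad\text{and}\quad X(k)<\Delta_1(k)<\zeta k^2\qquad\text{for }k<0.
\end{equation}

\emph{Step 2. A differential system.} Put $Y=2\gamma X-P\alpha$. The definition of $X$ gives $(1+c)X'=(1+\alpha)^2\Delta_1'+(c-\alpha)^2\Delta_2'$. Inserting \eqref{eq:Delta} and \eqref{eq:Xa}, we get
\begin{equation}\label{eq:Xp}
cX'=cP-X^2-\alpha Y.
\end{equation}
Differentiating $1+\alpha=X/\Delta_1$ then gives
\[
c\alpha'=\frac{(1+\alpha)(c-\alpha)}{X}\,Y-(1-c+\alpha)X.
\]
At a point where $Y=0$ we have $P\alpha=2\gamma X$, and these two equations lead to
\begin{equation}\label{eq:Yp}
PY'=2\gamma\,(P^2-P'X)+\frac{1-c}{c}\,P^2X.
\end{equation}

\emph{Step 3. We show that $Y(k)>0$ for all $k\neq0$.} As $k\to0$ we have $\Delta_j\sim\zeta k^2/b_j$. Hence $X\sim\zeta k^2$, and $\alpha\sim\frac23\gamma k$ by \eqref{eq:D}. So $Y\sim\frac23\gamma\zeta k^2$ is positive for small $k\neq0$. For $k\leq-2\zeta$ we have $P\geq0$, and $Y>0$ by \eqref{eq:neg}.

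Suppose that $Y$ has a zero in $(-2\zeta,0)$, and consider the largest one. There $Y'\geq0$ and $P<0$, so $PY'\leq0$. But \eqref{eq:neg} gives
\[
P'X\leq\max\big(0,\,2\zeta(\zeta+k)k^2\big)<(2\zeta+k)^2k^2=P^2,
\]
which contradicts \eqref{eq:Yp}.

Suppose that $Y$ has a positive zero, and let $k_1$ be the smallest one. Again $PY'\leq0$ at $k_1$. Let $K(k)=\zeta k^2+k^3/3$, so that $K'=P$. At points of $(0,k_1]$ where $\alpha\leq0$, \eqref{eq:Xa} and \eqref{eq:Delta} give $X\leq\Delta_1\leq K$. At points where $\alpha>0$, \eqref{eq:Xp} gives $X'\leq K'$. Thus $X-K$ is non-increasing wherever it is positive, and so $X\leq K$ on $(0,k_1]$. Since
\[
P'K=k^2\big(2\zeta^2+\tfrac83\zeta k+\tfrac23k^2\big)<P^2\qquad(k>0),
\]
this contradicts \eqref{eq:Yp} as well.

\smallskip
\emph{Step 4. Conclusion.} Let $k>0$ satisfy $E(k)\geq0$. Then $\alpha(k)>0$, since otherwise $X(\pm k)\leq\Delta_1(\pm k)$ and Lemma~\ref{lem:side} would give $E(k)<0$. Also $X(k)>\zeta k^2>X(-k)$ by \eqref{eq:neg}. Now \eqref{eq:Xp}, \eqref{eq:neg} and Step~3 yield
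\[
cE'(k)=X(-k)^2-X(k)^2-\alpha(k)Y(k)+\alpha(-k)Y(-k)<0.
\]
So $E'<0$ at every point of $(0,\infty)$ where $E\geq0$. If such a point $k_1$ existed, then, since $E(0^+)=0$, the function $E$ would have a positive maximum inside $(0,k_1)$. There $E'=0$, a contradiction.
\end{proof}

\section{The energy of a bent step}\label{sec:energy}

In this section we only assume that $\|h'\|_\infty\leq\eps\leq1$.

\subsection{Change of variables}
We define
\[
h_0=\tfrac12e^{-|\cdot|}*h,\qquad p=h_0',\qquad f=h_0''.
\]
Then $h=h_0-f$, the functions $p$ and $f$ are continuous, and $|p|,|f|\leq\eps$. Also $h''=f-f''$ as distributions, so $f\equiv0$ only if $h$ is affine. Under Assumption~\ref{ass}, $p\to p_\pm$ and $f\to0$ at $\pm\infty$.

Let $\ell=\sqrt{1+p^2}$. We apply the unitary transformation
\[
\psi(x,y)=\exp\Big(i\zeta\int_0^x\ell\Big)\,v\big(x,y-h_0(x)\big).
\]
The form of $\mathcal P-\beta$ becomes
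\[
q(v)=\|D_tv\|^2+\|\mathcal Lv\|^2-\beta\|v\|^2,\qquad\mathcal L=D_x+B_{p(x)}-\eta,
\]
where
\[
B_p=\zeta\ell-pD_t-\sigma(t),\qquad\eta(x,t)=\sigma\big(t+f(x)\big)-\sigma(t).
\]
For $h=0$, the operator $\mathcal L$ reduces to $L=D_x+W$, and we write $q_0$ for the corresponding form. Let $\V$ be the space of functions with finite norm
\[
\|v\|_\V^2=\|D_tv\|^2+\|Lv\|^2+\|v\|^2.
\]
Since $|\eta|\leq|f|$, we have
\begin{equation}\label{eq:LL}
\|(\mathcal L-L)v\|\leq C\eps\|v\|_\V.
\end{equation}
So $\V$ is the domain of $q$, and it contains $C_c^\infty(\R^2)$ as a dense subspace.

For a constant slope $p$, the ground state of the straight step becomes
\[
U_p(t)=u(\tau)\,e^{ip\,\Xi(\tau)},\qquad\tau=t/\ell.
\]
Indeed, a direct computation gives
\begin{equation}\label{eq:U}
Z_p:=B_pU_p=\ell^{-1}(Wu+ipu')(\tau)\,e^{ip\,\Xi(\tau)},\qquad D_t^2U_p+B_pZ_p=\beta U_p.
\end{equation}
Both $U_p$ and $Z_p$ are smooth functions of $p$ with values in $L^2(\R)$, because dilations fix the point $t=0$. By Lemma~\ref{lem:mom}, $\langle Z_p,U_p\rangle=0$. We set
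\[
M(p)=2\re\langle Z_p,-i\partial_pU_p\rangle=2\int_\R\Big(W\Xi u^2+\frac{p^2}{\ell^2}\,\tau\,(u'^2-W^2u^2)\Big)d\tau.
\]
By parity if $a=-1$, and by Lemmas~\ref{lem:weyl} and~\ref{lem:mom} otherwise,
\begin{equation}\label{eq:M}
M\equiv0\quad\text{if }a=-1,\qquad M(0)=-\frac{\gamma\omega}{3c}<0\quad\text{if }-1<a<0.
\end{equation}
We write $U$ and $Z$ for the functions $U_{p(x)}(t)$ and $Z_{p(x)}(t)$.

\subsection{Expansion of the energy}
Let $\varphi=(\Xi-\sigma')u$. For $g\in L^2(\R_x)$ and $w\in\V$, we define
\[
\mathfrak s(g,w)=(\|\varphi\|^2-\omega)\|g\|^2+2\re\big\{\langle g\,(u'+W\varphi),w\rangle+\langle g\varphi,Lw\rangle\big\}+q_0(w).
\]

\begin{proposition}\label{prop:exp}
For all $\chi\in H^1(\R_x)$ and $w\in\V$,
\begin{multline}\label{eq:exp}
q(\chi U+w)=\int_\R M(p)f|\chi|^2\,dx+\big[q_0(\chi u+w)-q_0(w)\big]+\mathfrak s(f\chi,w)\\
+2\langle u,\varphi\rangle\re\langle D_x\chi,f\chi\rangle+\mathcal R,
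\end{multline}
where $|\mathcal R|\leq C\eps^{1/2}\big(\|\chi'\|^2+\|f\chi\|^2+\|w\|_\V^2\big)$. Moreover,
\begin{equation}\label{eq:flat}
q_0(\chi u+w)-q_0(w)=\|\chi'\|^2+2\re\big\{\langle(D_x\chi)Wu,w\rangle+\langle(D_x\chi)u,Lw\rangle\big\}.
\end{equation}
\end{proposition}
\begin{proof}
By density, we may take $w\in C_c^\infty(\R^2)$. Since $p'=f$, we have
\[
\mathcal L(\chi U)=\chi Z+R_1,\qquad(D_x-\eta)(\chi Z)=R_2,
\]
where
\[
R_1=(D_x\chi)U-if\chi\,\partial_pU-\eta\chi U,\qquad R_2=(D_x\chi)Z-if\chi\,\partial_pZ-\eta\chi Z.
\]
Using the equation in \eqref{eq:U} for each fixed $x$, and integrating by parts in $x$, we obtain the exact identity
\begin{equation}\label{eq:exact}
q(\chi U+w)=2\re\langle\chi Z,R_1\rangle+\|R_1\|^2+2\re\big\{\langle R_2,w\rangle+\langle R_1,\mathcal Lw\rangle\big\}+q(w).
\end{equation}
For $h=0$, this is \eqref{eq:flat}.

Since $\langle Z_p,U_p\rangle=0$, the first term in \eqref{eq:exact} equals
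\[
\int_\R\big(M(p)f-2\ell\,G(f/\ell)\big)|\chi|^2\,dx,\qquad G(z)=\int_\R Wu^2\,\big(\sigma(\tau+z)-\sigma(\tau)\big)\,d\tau.
\]
We have $G(0)=0$, and $G'(0)=\int\sigma'Wu^2=0$ by Lemma~\ref{lem:mom}. The function $G''(z)=(1+c)(Wu^2)(-z)$ is Lipschitz, with $G''(0)=\omega$. Hence $2\ell\,G(f/\ell)=\omega f^2+O(\eps f^2)$.

At $p=0$ we have $-i\partial_pU_p=\Xi u$ and $-i\partial_pZ_p=u'+\Xi Wu$. The function $\eta-f\sigma'$ is bounded by $2|f|$, and it vanishes for $|t|>|f|$. Therefore
\begin{multline*}
\big\|R_1-(D_x\chi)u-f\chi\varphi\big\|+\big\|R_2-(D_x\chi)Wu-f\chi(u'+W\varphi)\big\|\\
\leq C\eps^{1/2}\big(\|\chi'\|+\|f\chi\|\big).
\end{multline*}
We insert these estimates and \eqref{eq:LL} in \eqref{eq:exact}. This gives \eqref{eq:exp}.
\end{proof}

\subsection{The second order term}
With the Fourier transform $\hat g(k)=\int e^{-ikx}g\,dx$ and the notation $F_k=u'+(2W+k)\varphi$, we have
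\begin{equation}\label{eq:four}
\mathfrak s(g,w)=\frac1{2\pi}\int_\R\Big((\|\varphi\|^2-\omega)|\hat g|^2+2\re\big(\overline{\hat g}\,\langle F_k,\hat w\rangle\big)+\langle\hat w,T_k\hat w\rangle\Big)\,dk.
\end{equation}
Writing $F_k=(u'+W\varphi)+(W+k)\varphi$, we see that
\begin{equation}\label{eq:Fk}
|\langle F_k,\phi\rangle|\leq C\|\phi\|_k\qquad\text{uniformly in }k.
\end{equation}
For $\delta\geq0$, with $k\neq0$ if $\delta=0$, we put
\[
S_\delta(k)=\|\varphi\|^2-\omega-\langle F_k,(T_k+\delta)^{-1}F_k\rangle,\qquad\overline S_\delta(k)=\tfrac12\big(S_\delta(k)+S_\delta(-k)\big).
\]

\begin{lemma}\label{lem:symbol}
For $k\neq0$,
\[
\overline S_0(k)=\frac{\omega\,(1+k^2)^2}{2\zeta\,k^6}\,E(k).
\]
\end{lemma}
\begin{proof}
Let $e_k=(2W+k)\sigma'u$, $z_k=k^{-2}(u'+k\Xi u)$ and $\Lambda=1+k^{-2}$. The function $z_k$ belongs to the domain of $T_k$. From
\[
T_k=T_0+k(2W+k),\qquad T_0u'=2W\sigma'u,\qquad T_0(\Xi u)=\sigma'u-2Wu',
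\]
we get $T_kz_k=F_k+\Lambda e_k$. Hence
\begin{equation}\label{eq:FTF}
\langle F_k,T_k^{-1}F_k\rangle=\langle z_k,F_k\rangle-\Lambda\langle z_k,e_k\rangle+\Lambda^2\langle e_k,T_k^{-1}e_k\rangle.
\end{equation}
Put $A=\|\sigma'u\|^2-\omega$ and $I=\int\sigma'\Xi u^2$. Integration by parts gives
\[
2\int W\sigma'uu'=A,\qquad2\int W\Xi uu'=I-\|Wu\|^2.
\]
Since $\|u'\|=\|Wu\|$, the even parts in $k$ of $\langle z_k,F_k\rangle$ and $\langle z_k,e_k\rangle$ are respectively
\[
k^{-2}(I-A)+\|\Xi u\|^2-I\qquad\text{and}\qquad k^{-2}A+I.
\]
Also $\|\varphi\|^2-\omega=\|\Xi u\|^2-2I+A$. By \eqref{eq:FTF}, $\overline S_0$ is therefore the even part of
\begin{equation}\label{eq:red}
\Lambda^2\big(A-\langle e_k,T_k^{-1}e_k\rangle\big).
\end{equation}

Let $\phi_1$ on $\R_+$ and $\phi_2$ on $\R_-$ be the decaying solutions of $T_k\phi=0$ with $\phi_j(0)=1$. Then $\phi_1'(0)=-m_1(\zeta+k)$ and $\phi_2'(0)=m_2(\zeta+k)$. Since $T_ku=k(2W+k)u$, we have
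\[
k\,T_k^{-1}e_k=\begin{cases}u-(1+\alpha)\,u(0)\,\phi_1&\text{on }\R_+,\\ -cu+(c-\alpha)\,u(0)\,\phi_2&\text{on }\R_-.\end{cases}
\]
Indeed, by \eqref{eq:Xa}, both expressions have the value $-\alpha u(0)$ and the derivative $(X+\alpha\gamma)u(0)$ at $t=0$. Green's formula on each half-line gives $k\int(2W+k)u\phi_j=u(0)\Delta_j(k)$. Using Lemma~\ref{lem:mom} and \eqref{eq:Xa}, we find
\[
\langle e_k,T_k^{-1}e_k\rangle=\|\sigma'u\|^2-\frac{(1+c)\,u(0)^2X(k)}{k^2}.
\]
So \eqref{eq:red} equals $\Lambda^2\omega\big(X(k)/(\zeta k^2)-1\big)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:corr}
For every real-valued $g\in L^2(\R)$ there exists $w\in\V$ such that
\[
\|w\|_\V\leq C\|g\|\qquad\text{and}\qquad\mathfrak s(g,w)\leq-C^{-1}\|g\|^2.
\]
\end{proposition}
\begin{proof}
We first show that $\sup_k\overline S_\delta(k)<0$ for some $\delta\in(0,1]$.

Let $k_0>0$. By Theorem~\ref{thm:key} and Lemma~\ref{lem:symbol}, $\overline S_0$ is continuous and negative for $|k|\geq k_0$, and it tends to $-\omega$ at infinity. On this set, \eqref{eq:Fk} and Lemma~\ref{lem:coer}(1) give
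\begin{equation}\label{eq:Sd}
0\leq S_\delta(k)-S_0(k)\leq\delta\,\|T_k^{-1}F_k\|^2\leq C_{k_0}\delta.
\end{equation}
It remains to consider small $k$.

If $a=-1$, then $F_k$ is odd in $t$, so \eqref{eq:Sd} holds for all $k\neq0$ with a uniform constant. Moreover $\overline S_0(k)\to-\omega/9$ as $k\to0$, by Theorem~\ref{thm:key}. The claim follows.

If $-1<a<0$, then $\langle F_k,u\rangle=M(0)+O(k)$ and $\langle u,T_ku\rangle=k^2$. Hence
\[
\langle F_k,(T_k+\delta)^{-1}F_k\rangle\geq\frac{(M(0)+O(k))^2}{k^2+\delta}.
\]
As $M(0)\neq0$, we can choose $k_0$ such that $S_\delta(k)\leq-1$ for $|k|\leq k_0$ and all small $\delta$. The claim follows again.

Fix such a $\delta$, and let $\hat w=-\hat g\,(T_k+\delta)^{-1}F_k$. The bound on $\|w\|_\V$ follows from \eqref{eq:Fk} and from $\delta\|\phi\|_k^2\leq(1+\beta)\langle\phi,(T_k+\delta)\phi\rangle$. By \eqref{eq:four}, $\mathfrak s(g,w)\leq\frac1{2\pi}\int S_\delta|\hat g|^2$. Since $g$ is real, $|\hat g|$ is even, and $S_\delta$ may be replaced by $\overline S_\delta$.
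\end{proof}

\subsection{Bounds of the energy}
For small $\eps$ we have $|\langle u,U_p\rangle|\geq1/2$. Every $v\in\V$ can then be written in a unique way as
\begin{equation}\label{eq:dec}
v=\chi U+w,\qquad\langle u,w(x,\cdot)\rangle=0\ \text{ for a.e. }x,
\end{equation}
namely with $\chi=\langle u,v\rangle/\langle u,U\rangle$, the scalar products being taken in $t$. Since $D_x\langle u,v\rangle=\langle u,Lv\rangle-\langle Wu,v\rangle$, the map $v\mapsto\chi$ is bounded from $\V$ to $H^1(\R)$, and $w\in\V$.

\begin{proposition}\label{prop:bounds}
There exists $\eps_0>0$ such that the following holds for $\eps\leq\eps_0$.
\begin{enumerate}
\item For every real-valued $\chi\in H^1(\R)$ there exists $w\in\V$ such that
\[
q(\chi U+w)\leq C\|\chi'\|^2+\int_\R M(p)f\chi^2\,dx-C^{-1}\|f\chi\|^2.
\]
\item For every $v\in\V$, decomposed as in \eqref{eq:dec},
\[
q(v)\geq C^{-1}\big(\|\chi'\|^2+\|w\|_\V^2\big)+\int_\R M(p)f|\chi|^2\,dx-C\|f\chi\|^2.
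\]
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take the function $w$ given by Proposition~\ref{prop:corr} with $g=f\chi$. By \eqref{eq:flat}, the second and fourth terms on the right of \eqref{eq:exp} are bounded by $C\|\chi'\|(\|\chi'\|+\|g\|)$. The remainder is bounded by $C\eps^{1/2}(\|\chi'\|^2+\|g\|^2)$. We conclude by Cauchy's inequality, for small $\eps$.

For (2), Lemma~\ref{lem:coer}(2) and the Fourier transform give
\begin{equation}\label{eq:coer}
q_0(\chi u+w)\geq C^{-1}\big(\|\chi'\|^2+\|w\|_\V^2\big).
\end{equation}
The sum of $\mathfrak s(f\chi,w)-q_0(w)$ and the fourth term in \eqref{eq:exp} is bounded in modulus by $C\|f\chi\|(\|f\chi\|+\|\chi'\|+\|w\|_\V)$. We conclude in the same way.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:none}}\label{sec:proofs}

We take $\eps_0$ as in Proposition~\ref{prop:bounds}. If $-1<a<0$, we reduce it so that $M(p)\leq M(0)/2<0$ for $|p|\leq\eps_0$. We fix a real function $\chi_1\in C_c^\infty(\R)$ that equals $1$ near $0$.

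\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. The essential spectrum.} Let $(v_n)$ be a normalized singular Weyl sequence for a point $\lambda\in\spc_{\rm ess}\mathcal P$. It tends weakly to $0$ in $\V$, so the functions $\chi_n$ associated with it by \eqref{eq:dec} tend weakly to $0$ in $H^1(\R)$. As $f$ vanishes at infinity, $\int|f||\chi_n|^2\to0$. Proposition~\ref{prop:bounds}(2) then gives $\lambda-\beta=\lim q(v_n)\geq0$.

Conversely, let $\chi_n(x)=n^{-1/2}\chi_1((x-n^2)/n)$. The functions $\chi_nU$ tend weakly to $0$, and their norms are bounded below. By \eqref{eq:exp} with $w=0$, we have $q(\chi_nU)\to0$. Hence $\inf\spc_{\rm ess}\mathcal P=\beta$.

\smallskip
\emph{Step 2. A trial function.} Now let $\chi_n(x)=\chi_1(x/n)$. Then $\|\chi_n'\|\to0$. Since $h$ is not affine, $f\not\equiv0$, and so $\liminf\|f\chi_n\|>0$. Let $\mathcal M$ be a primitive of $M$. As $f=p'$,
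\[
\int_\R M(p)f\chi_n^2\,dx=-\int_\R\mathcal M(p)\,(\chi_n^2)'\,dx\longrightarrow\mathcal M(p_+)-\mathcal M(p_-).
\]
By \eqref{eq:M}, this limit is zero if $a=-1$, and it is non-positive if $p_+\geq p_-$. For large $n$, Proposition~\ref{prop:bounds}(1) provides $v\in\V$ with $q(v)<0$. Thus $\inf\spc\mathcal P<\beta$, and by Step~1 the bottom of the spectrum is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
A concave function of slope at most $\eps_0$ satisfies Assumption~\ref{ass}, and $f\leq0$. After reducing $\eps_0$, we have
\[
M(p)f-Cf^2\geq\big(\tfrac12|M(0)|-C\eps_0\big)|f|\geq0,
\]
where $C$ is the constant in Proposition~\ref{prop:bounds}(2). Hence $q\geq0$. Since $\beta$ belongs to the essential spectrum, the theorem follows.
\end{proof}

\begin{rem}
For $a=-1$, Step~2 does not use the limits $p_\pm$. So $\inf\spc\mathcal P<\Theta_0\bb$ for \emph{every} non-affine $h$ with $\|h'\|_\infty\leq\eps_0$.
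\end{rem}

\section{Almost flat corners}\label{sec:corner}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
For $h=\theta|x|$ we have $\eps=|\theta|$, $p_\pm=\pm\theta$ and $f=\theta e^{-|x|}$.

\smallskip
\emph{Step 1. The number of eigenvalues.} The condition $\chi(0)=0$ in \eqref{eq:dec} defines a subspace of $\V$ of codimension one. On this subspace $|\chi(x)|^2\leq|x|\,\|\chi'\|^2$, so $\int|f||\chi|^2\leq2|\theta|\,\|\chi'\|^2$. By Proposition~\ref{prop:bounds}(2), $q\geq0$ on it when $\theta$ is small. Hence there is at most one eigenvalue below $\beta$. Theorems~\ref{thm:main} and~\ref{thm:none} decide whether there is one.

\smallskip
\emph{Step 2. Separation by parity.} From now on $a=-1$. In \eqref{eq:dec}, split $w=w_{\rm e}+w_{\rm o}$ into its even and odd parts in $t$, and let $v_{\rm e}=\chi u+w_{\rm e}$. The map $v\mapsto(v_{\rm e},w_{\rm o})$ is a bijection from $\V$ onto the product of its even and odd subspaces, and $\chi=\langle u,v_{\rm e}\rangle$. The functions $u$ and $W$ are even, $\varphi$ is odd, and $M\equiv0$. So \eqref{eq:exp} reads
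\[
q(v)=q_0(v_{\rm e})+\mathfrak s(f\chi,w_{\rm o})+\mathcal R.
\]
We also have
\[
\|f(\chi-\chi(0))\|\leq C|\theta|\,\|\chi'\|,\qquad\|v\|^2=(1+O(\theta))\big(\|v_{\rm e}\|^2+\|w_{\rm o}\|^2\big).
\]
Fix $\nu>0$, and put $\varkappa=\nu\theta^2$ and $\mathcal A=q_0(v_{\rm e})+\varkappa^2\|v_{\rm e}\|^2$. Applying \eqref{eq:coer} to $v_{\rm e}$, we obtain, for small $\theta$,
\begin{multline}\label{eq:sep}
q(v)+\varkappa^2\|v\|^2=\mathcal A+\mathfrak s\big(\chi(0)f,w_{\rm o}\big)\\
+O(|\theta|^{1/2})\big(\mathcal A+\theta^2|\chi(0)|^2+\|w_{\rm o}\|_\V^2\big).
\end{multline}
By Lemma~\ref{lem:coer}(1), $q_0(w_{\rm o})\geq C^{-1}\|w_{\rm o}\|_\V^2$. Hence \eqref{eq:sep} is non-negative if $\chi(0)=0$, and by homogeneity it suffices to consider $\chi(0)=1$.

\smallskip
\emph{Step 3. Minimization.} We have $\chi(0)=\frac1{2\pi}\int\langle u,\hat v_{\rm e}\rangle\,dk$. By the Cauchy--Schwarz inequality, the minimum of $\mathcal A$ under the constraint $\chi(0)=1$ is the inverse of
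\[
\frac1{2\pi}\int_\R\langle u,(T_k+\varkappa^2)^{-1}u\rangle\,dk.
\]
For $|k|\geq1$, the integrand is $O(k^{-2})$ by Lemma~\ref{lem:coer}(2). For $|k|\leq1$, it equals
\[
\frac{\langle u,u_k\rangle^2}{\mu_{-1}(\zeta+k)-\Theta_0+\varkappa^2}+O(1).
\]
Since $\mu_{-1}''(\zeta)=2\omega$, the minimum of $\mathcal A$ is $2\sqrt\omega\,\varkappa\,(1+o(1))$.

Next, $\hat f(k)=2\theta/(1+k^2)$. By \eqref{eq:four} and Lemma~\ref{lem:symbol},
\[
\min_{w_{\rm o}}\mathfrak s(f,w_{\rm o})=\frac1{2\pi}\int_\R\overline S_0|\hat f|^2\,dk=-\frac{2\omega\,\mathcal I}{\pi\zeta}\,\theta^2.
\]
Here $\mathcal I=-\int_0^\infty k^{-6}E(k)\,dk$ is the integral \eqref{eq:I}, which is finite and positive by Theorem~\ref{thm:key}. As $q_0$ is coercive on odd functions and $\|f\|=|\theta|$, adding a term $O(|\theta|^{1/2})\|w_{\rm o}\|_\V^2$ changes this minimum by $O(|\theta|^{5/2})$.

Altogether, the infimum of \eqref{eq:sep} under the constraint $\chi(0)=1$ is
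\[
\Big(2\sqrt\omega\,\nu-\frac{2\omega\,\mathcal I}{\pi\zeta}+o(1)\Big)\theta^2.
\]
Let $\nu_*=\sqrt\omega\,\mathcal I/(\pi\zeta)$. For small $\theta$, the form $q+\nu^2\theta^4\|\cdot\|^2$ is therefore non-negative if $\nu>\nu_*$, and it takes a negative value if $\nu<\nu_*$. The eigenvalue thus equals $\Theta_0-\nu_*^2\theta^4+o(\theta^4)$. Since $\omega=\mu_{-1}''(\xi_0)/2$ and $\zeta^2=\Theta_0$, this is the stated expansion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} W.~Assaad, B.~Helffer and A.~Kachmar, \emph{Semiclassical eigenvalue estimates under magnetic steps}, Anal. PDE \textbf{17} (2024), 535--585.

\bibitem{AK} W.~Assaad and A.~Kachmar, \emph{Lowest energy band function for magnetic steps}, J. Spectr. Theory \textbf{12} (2022); arXiv:2012.13794.

\bibitem{AKP} W.~Assaad, A.~Kachmar and M.~Persson-Sundqvist, \emph{The distribution of superconductivity near a magnetic barrier}, Comm. Math. Phys. \textbf{366} (2019), 269--332.

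\bibitem{BFKR} V.~Bonnaillie-No\"el, S.~Fournais, A.~Kachmar and N.~Raymond, \emph{Discrete spectrum of the magnetic Laplacian on perturbed half-planes}, Bull. Lond. Math. Soc. \textbf{56} (2024); arXiv:2208.13646.

\bibitem{BEGK} D.~Borisov, P.~Exner, R.~Gadyl'shin and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Bound states in weakly deformed strips and layers}, Ann. Henri Poincar\'e \textbf{2} (2001), 553--572.

\bibitem{DHS} N.~Dombrowski, P.~D.~Hislop and E.~Soccorsi, \emph{Edge currents and eigenvalue estimates for magnetic barrier Schr\"odinger operators}, Asymptot. Anal. \textbf{89} (2014); arXiv:1309.4548.

\bibitem{DE} P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

\bibitem{EI} P.~Exner and T.~Ichinose, \emph{Geometrically induced spectrum in curved leaky wires}, J. Phys. A \textbf{34} (2001), 1439--1450.

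\bibitem{FH} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem{FHKR} S.~Fournais, B.~Helffer, A.~Kachmar and N.~Raymond, \emph{Effective operators on an attractive magnetic edge}, J. \'Ec. polytech. Math. \textbf{10} (2023), 917--944.

\bibitem{GJ} J.~Goldstone and R.~L.~Jaffe, \emph{Bound states in twisting tubes}, Phys. Rev. B \textbf{45} (1992), 14100--14107.

\bibitem{HPRS} P.~D.~Hislop, N.~Popoff, N.~Raymond and M.~P.~Sundqvist, \emph{Band functions in the presence of magnetic steps}, Math. Models Methods Appl. Sci. \textbf{26} (2016); arXiv:1501.02824.

\bibitem{KS} A.~Kachmar and M.~Sundqvist, \emph{Bound states for the magnetic Neumann Laplacian in planar sectors}, arXiv:2607.12600 (2026).

\bibitem{Mi} G.~Miranda, \emph{Discrete spectrum of the magnetic Laplacian on almost flat magnetic barriers}, J. Math. Phys. \textbf{65} (2024); arXiv:2308.14680.

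\end{thebibliography}
\end{document}
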